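\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite,boxedminipage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ds}{\frac{d\sigma}{2\pi i}}
\renewcommand{\labelenumi}{\S\theenumi.}

\begin{document}

\title[Higher spin DW partition functions]
{Higher spin domain wall partition functions: small determinants and large lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the domain wall partition function of a fused vertex model with $L$ rows of arbitrary spins as a determinant of size $L-1$. For the homogeneous spin-$k/2$ model with $-1<u<0$, we find its large $L$ asymptotics, including the constant factor, for every $k$.
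\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In \cite{cfk}, Caradoc, Foda and Kitanine used fusion to extend the Izergin--Korepin formula \cite{korepin,izergin} to spin $k/2$. They obtained the domain wall (DW) partition function of an $L\times L$ lattice as a determinant of size $kL$, and took its homogeneous limit. In \cite{fb}, Fonseca and Balogh gave another determinant of size $kL$, and identified it, at a root of unity, with a Macdonald polynomial. Functional equations for spin 1 are in \cite{bg}. To our knowledge, large $L$ asymptotics have appeared only for spin $1/2$. There, the free energy was found in \cite{kz,zj}, and the asymptotics were proved, up to an undetermined constant factor, in \cite{bf,bb,bl-af}.

We improve on \cite{cfk} in two ways. Firstly, we let every line carry its own spin, and show that a determinant of size $L-1$ suffices, however large the spins are. Secondly, we evaluate the homogeneous determinant of \cite{cfk} up to a factor $1+o(1)$, for all $k$ and all rapidity differences $-1<u<0$. For trigonometric weights with crossing parameter $0<\gamma<\pi/k$, and for rational weights ($\gamma=0$), the answer is $CL^{\kappa}F^{L^2}$, with explicit $C$ and $F$, and
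\[
\kappa=\frac{k}{6(k+1)}-\frac{k\gamma^2}{6\pi(\pi-k\gamma)}.
\]
For hyperbolic weights, $CL^\kappa$ is replaced by a product of $k$ theta functions. When $k\ge2$, the arguments in the determinant are separated by poles of Izergin's kernel. The positive weight used for spin $1/2$ is therefore replaced by a non-symmetric $k\times k$ matrix. The main step is an explicit Wiener--Hopf factorization of that matrix.

Sections \ref{models} and \ref{fusion} fix the models. The first result is stated in \ref{mot1} and proved in \ref{proof1}. Section \ref{hom} takes the homogeneous limit. The second result is stated in \ref{mot2} and proved in \ref{proof2}, and \ref{example} contains an example. Two lemmas are proved in the appendix.

\section{Vertex models}\label{models}

\subsection*{Frequently used abbreviations}
The bracket $[x]$ stands for $\sinh\lambda x$, $x$ or $\sin\gamma x$, in the {\it hyperbolic}, {\it rational} and {\it trigonometric} cases respectively. Its derivative is $[x]'$. We write
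\[
[x]_m=[x][x-1]\cdots[x-m+1],\qquad
\Delta(\mathbf x)=\prod_{i<j}[x_j-x_i],\qquad \chi(x)=[x]'/[x].
\]

\subsection*{Definitions related to vertex models}
The lattice has $L$ rows, oriented to the right, and $L'$ columns, oriented upwards. Row $i$ has spin $k_i/2$ and rapidity $x_i$. Column $j$ has spin $k'_j/2$ and rapidity $y_j$.

\noindent{\bf DW boundary conditions} put the maximal number of arrows on each boundary bond, pointing into the lattice on rows and out of it on columns. Spin conservation requires $\sum k_i=\sum k'_j=:n$.

\noindent{\bf The partition function} $Z$ is the sum, over DW configurations, of the product of the vertex weights.

\noindent{\bf The spin-$1/2$ model} has weights $a=[u+1]$, $b=[u]$, $c=[1]$, with $u=y-x$. Its partition function is \cite{korepin,izergin}
\begin{equation}\label{ik}
\frac{\prod_{a,b=1}^n[y_b-x_a+1]_2}{\Delta(\mathbf x)\Delta(-\mathbf y)}
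\det\left(\frac{[1]}{[y_b-x_a+1]_2}\right)_{a,b=1}^n .
\end{equation}

\section{Fusion}\label{fusion}

\subsection*{Fusion procedure}
A line of spin $k/2$ and rapidity $x$ is replaced by a {\it stack} of spin-$1/2$ lines with rapidities $x,x+1,\dots,x+k-1$, increasing upwards for rows and leftwards for columns. The spin-$1/2$ $R$-matrix at $u=-1$ is a multiple of the antisymmetrizer. By the Yang--Baxter equation, a $k\times k'$ block therefore preserves $\mathrm{Sym}^k\mathbb C^2\otimes\mathrm{Sym}^{k'}\mathbb C^2$ \cite{krs}. The fused weights are the matrix elements of this restriction, divided by $\prod_{b=0}^{k'-1}[u+b]_{k-1}$. DW boundary vectors are symmetric tensors, so $Z$ is \eqref{ik} at the stacked rapidities $\bar{\mathbf x},\bar{\mathbf y}$, divided by these factors.

\subsection*{Definitions related to stacks}
The {\it extended stack} of row $i$ is
\[
\cP_i=(x_i-1,\,x_i,\,\dots,\,x_i+k_i-1),
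\]
and $\cP$ is the concatenation of $\cP_1,\dots,\cP_L$. For generic rapidities, put
\[
P(h)=\prod_{p\in\cP,\ p\ne h}[h-p]\quad(h\in\cP),\qquad
Q(z)=\prod_{j=1}^{L'}\prod_{b=0}^{k'_j-1}[y_j+b-z].
\]
Then fusion gives
\begin{equation}\label{big}
Z=\frac{\prod_{p\in\cP}Q(p)}{\Delta(\bar{\mathbf x})\Delta(-\bar{\mathbf y})}
\det\left(\frac{[1]}{[\bar y_b-\bar x_a+1]_2}\right)_{a,b=1}^{n}.
\end{equation}
For equal spins, this is the main formula of \cite{cfk}, with its constant fixed so that a single vertex has $Z=[k]_k$.

\section{Mixed spin partition functions: Motivation}\label{mot1}

Each entry in \eqref{big} is the difference of the values of one function at two neighbouring points of $\cP$. The $k_i$ rows of a stack involve only $k_i+1$ points. A term in the expansion of the determinant is thus labelled by one {\it omitted} point in each $\cP_i$. Summing over omitted points leads to our first result.

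\medskip
\noindent\begin{boxedminipage}{\textwidth}
\begin{theorem}\label{th1}
Let $e_j(h)=[h]^{j-1}([h]'/[0]')^{L-1-j}$. For all spins with $\sum k_i=\sum k'_j$, and generic parameters,
\begin{equation}\label{small}
Z=\frac{\prod_{i}[k_i]_{k_i}\prod_{i\ne j}[x_i-x_j]_{k_j+1}}{\Delta(x_1,\dots,x_L)}\,
\det\left(\sum_{h\in\cP_i}e_j(h)\frac{Q(h)}{P(h)}\right)_{i,j=1}^{L-1}.
\end{equation}
\end{theorem}
\end{boxedminipage}

\subsection*{Remarks}
Since \eqref{ik} is invariant under $(\mathbf x,\mathbf y)\to(-\mathbf y,-\mathbf x)$, there is also a formula of size $L'-1$. The expansion of \eqref{ik} into Cauchy determinants is well known, see \cite{rosengren}. Specializing such an expansion to stacks is the device by which Kajihara and Noumi obtain multiple hypergeometric series \cite{kn}.

\section{Mixed spin partition functions: Proof}\label{proof1}

It suffices to treat $[x]=\sinh\lambda x$ with $\lambda>0$. The other cases follow by analytic continuation and by $\lambda\to0$. We write $|\mathbf x|$ for the sum of the entries of $\mathbf x$.

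\begin{enumerate}
\item The entries in \eqref{big} are $g_b(\bar x_a)-g_b(\bar x_a-1)$, where
\[
g_b(p)=\coth\lambda(\bar y_b-p)-1=e^{\lambda(p-\bar y_b)}/[\bar y_b-p].
\]
Expand by linearity in the rows. A term has two equal rows unless, in each stack $i$, the first $r_i$ rows take the lower point and the others take the upper point. It then has sign $(-1)^{\sum r_i}$, and omits the points $h_i=x_i-1+r_i$. Cauchy's determinant gives
\[
Z=\sum_{\mathbf h\in\cP_1\times\dots\times\cP_L}(-1)^{\sum r_i}
e^{\lambda(|\cP|-|\mathbf h|-|\bar{\mathbf y}|)}
\frac{\Delta(\cP\setminus\mathbf h)}{\Delta(\bar{\mathbf x})}\prod_iQ(h_i).
\]

\item If $n_i$ points of $\cP$ follow $h_i$, then
$\Delta(\cP\setminus\mathbf h)=\Delta(\cP)\Delta(\mathbf h)\prod_i(-1)^{n_i}/P(h_i)$.
When all $r_i=0$, this is $\Delta(\bar{\mathbf x})$. The signs cancel in the ratio, so
\[
Z=\frac{\prod_iP(x_i-1)}{\Delta(\mathbf x)}\sum_{\mathbf h}
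e^{\lambda(|\cP|-|\mathbf h|-|\bar{\mathbf y}|)}\Delta(\mathbf h)\prod_i\frac{Q(h_i)}{P(h_i)}.
\]

\item The summand is antisymmetric, so we may let $h_L$ run over all of $\cP$. The function
\[
r(z)=e^{-\lambda z}Q(z)\prod_{i<L}[z-h_i]\Big/\prod_{p\in\cP}[z-p]
\]
is rational in $e^{2\lambda z}$, vanishes at $z=+\infty$, and is finite at $z=-\infty$. Hence $r(z)=\sum_h\rho_h(\coth\lambda(z-h)-1)$, where
$\rho_h=e^{-\lambda h}Q(h)\prod_{i<L}[h-h_i]/P(h)$. It follows that
\[
\sum_{h\in\cP}\rho_h=-\tfrac12r(-\infty)=(-1)^ne^{\lambda(h_1+\dots+h_{L-1}+|\bar{\mathbf y}|-|\cP|)}.
\]
This performs the sum over $h_L$, and removes the exponential.

\item We have $P(x_i-1)=(-1)^{k_i}[k_i]_{k_i}\prod_{j\ne i}[x_i-x_j]_{k_j+1}$. Also, by Vandermonde's formula, $\Delta(h_1,\dots,h_{L-1})=\det(e_j(h_i))$. Moving the remaining sums into the rows gives \eqref{small}. \qed
\end{enumerate}

\section{The homogeneous limit}\label{hom}

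From now on, $L'=L$ and all spins are $k/2$. We let $x_i\to x$, $y_j\to y$, and denote the partition function by $Z_L$. Cancelling $\prod_{j\ne i}[x_i-x_j]$ in row $i$ of \eqref{small}, we obtain a Wronskian,
\begin{equation}\label{wr}
Z_L=[k]_k^{L^2}\det\left(\frac{\partial_z^{\,i-1}}{(i-1)!\,([0]')^{i-1}}
\sum_{m}\frac{e_j(z+m)Q(z+m)}{\prod_{a\ne m}[z-x+m-a]^L}\bigg|_{z=x}\right)_{i,j=1}^{L-1},
\end{equation}
where $m$ and $a$ run over $-1,\dots,k-1$. For large $L$, we use \eqref{big} instead. Put $v=x-y=-u$. Taylor expansion, as in \cite{cfk}, gives
\begin{equation}\label{hankel}
Z_L=\Upsilon^{L^2}D_L,\qquad
D_L=\det\left(\frac{\Psi^{(i+j)}(v)}{i!\,j!}\right)_{i,j=0}^{L-1},
\end{equation}
with $k\times k$ blocks $\Psi_{ab}(v)=\chi(v+a-b)-\chi(v+a-b-1)$, and
\begin{equation}\label{ups}
\Upsilon=\frac{1}{([0]')^{k}}\prod_{m=1}^k\frac{([m-v][m-1+v])^{k+1-m}}{[m]^{2(k-m)}}.
\end{equation}
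Here the entries of \eqref{big} are $-\Psi_{ab}/[0]'$. Their sign $(-1)^{kL}$ cancels against $(-1)^{L^2k(k+1)/2}$ from the numerator and $(-1)^{Lk(k-1)/2}$ from the denominator.

\subsection*{The matrix weight}
Assume $0<v<1$, and put $s=v-\frac12$. In the trigonometric case, assume $0<\gamma<\pi/k$, and put
\[
T=\pi/\gamma,\qquad\theta=T-k>0.
\]
For $0<|x|<T$, we have $\chi(x)=\frac12\,\mathrm{p.v.}\!\int_{\mathbb R}e^{-xt}(\coth\frac{Tt}2+\sgn x)\,dt$. Therefore
\begin{gather}
\Psi(v)=\int_{\mathbb R}e^{-st}M_\theta(t)\,dt,\label{laplace}\\
(M_\theta)_{ab}=\delta_{ab}\cosh\tfrac t2-e^{(b-a)t}\sinh\tfrac t2\,\bigl(\coth\tfrac{Tt}2+\sgn(a-b)\bigr).\notag
\end{gather}
The rational case is $\theta=\infty$, where the $\coth$ becomes $\sgn t$. The hyperbolic case, $\lambda>0$, also has weight $M_\infty$, but $\int dt$ is replaced by $2\lambda\sum_{t\in2\lambda\mathbb Z}$.

Let $S_{ab}=\delta_{a,b+1}$, $E_{ab}=\sgn(a-b)$ and $J_{ab}=1$, for $0\le a,b<k$. Then
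\[
M_\theta=e^{-t/2}(I-S)(I-e^{-t}S)^{-1}-\frac{2\sinh(t/2)}{e^{Tt}-1}\bigl(e^{-at}e^{bt}\bigr)_{a,b}.
\]
The inverse of the first term sends the column $(e^{-at})$ to $e^{t/2}(1,\dots,1)^\top$, and the row $(e^{bt})$ to $e^{(k-1/2)t}(1,\dots,1)$. The formulas for a rank one perturbation give
\begin{equation}\label{inverse}
N_\theta:=M_\theta^{-1}=\cosh\tfrac t2\,I+\sinh\tfrac t2\,\bigl(E+\coth\tfrac{\theta t}2\,J\bigr),
\qquad\det M_\theta=\frac{\sinh(\theta t/2)}{\sinh(Tt/2)}.
\end{equation}
We write $D_L(\theta)$ for the determinant \eqref{hankel} built from the integral \eqref{laplace}.

\section{The thermodynamic limit: Motivation}\label{mot2}

Consider $\theta=1$. Then $N_1=e^{t/2}(I-S)^{-1}+e^{-t/2}(I-S^\top)^{-1}$ is a linear pencil. By \eqref{inverse}, it is singular at the $k$ distinct points $e^t=\omega^j$, $1\le j\le k$, where $\omega=e^{2\pi i/(k+1)}$. So there are constant matrices $C_1,C_2$ with
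\begin{equation}\label{pencil}
N_1=C_1\diag\bigl(e^{t/2}-\omega^je^{-t/2}\bigr)C_2,\qquad\det C_1C_2=1.
\end{equation}
Put $a_j=j/(k+1)$. The $j$-th scalar weight has transform $\pi e^{i\pi(1-2a_j)v}/\sin\pi v$. The phases cancel in the product over $j$, and the confluent Cauchy determinant gives\footnote{Compare the factorized partition functions of \cite{fwz}.}
\begin{equation}\label{free}
D_L(1)=(\pi/\sin\pi v)^{kL^2}.
\end{equation}

For any other $\theta$, the matrix $N_\theta M_1$ tends to $I$ exponentially as $|t|\to\infty$. This suggests comparing every case with $\theta=1$. For spin $1/2$, comparison with a solvable weight is used in \cite{bl-f,lz}.

\subsection*{Definitions related to the asymptotics}
With $\psi=\Gamma'/\Gamma$, set
\begin{gather*}
\ell=2L\sin\pi v,\qquad
\kappa=\frac{k}{6(k+1)}-\frac{k}{6\theta T},\qquad
c=\frac{\theta(\theta+1)\cdots(\theta+k)}{k!},\\
f(x)=\frac16\Bigl(x+\frac1x\Bigr)\log x-\frac2\pi\int_0^\infty\re\psi(1+i\tau)\,\log(1-e^{-2\pi x\tau})\,d\tau .
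\end{gather*}
In the hyperbolic case, set $q=e^{-2\lambda}$, $q_0=\prod_{m\ge1}(1-q^m)$, and
\[
\vartheta(z)=\prod_{m\ge0}(1-zq^m)(1-q^{m+1}/z),\qquad
\Theta(x)=q^{kx(x-1)/2}\prod_{j=1}^k\vartheta(\omega^jq^x).
\]
The function $\Theta$ is positive on $\mathbb R$ and has period 1. Our second result is as follows.

\medskip
\noindent\begin{boxedminipage}{\textwidth}
\begin{theorem}\label{th2}
Fix $k\ge1$, $0<v<1$ and the crossing parameter. Let $\Upsilon$ be given by \eqref{ups}, and $F=\Upsilon(\pi/\sin\pi v)^k$. There is $\delta>0$ such that, as $L\to\infty$:

\smallskip\noindent In the trigonometric case, for every $0<\gamma<\pi/k$,
\begin{equation}\label{trig}
Z_L=e^{f(\theta)-f(T)+f(k+1)-f(1)}\,(c\,\ell)^{\kappa}\,F^{L^2}\bigl(1+O(L^{-\delta})\bigr).
\end{equation}
In the rational case,
\begin{equation}\label{rat}
Z_L=e^{f(k+1)-f(1)-k/6}\,(\ell/k!)^{k/(6k+6)}\,F^{L^2}\bigl(1+o(1)\bigr).
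\end{equation}
In the hyperbolic case, for every $\lambda>0$,
\begin{equation}\label{hyp}
Z_L=\Theta(Lv)\,\Upsilon^{L^2}\left(\frac{2\lambda q_0^2\,q^{v(1-v)/2}}{\vartheta(q^v)}\right)^{kL^2}\bigl(1+O(e^{-\delta L})\bigr).
\end{equation}
\end{theorem}
\end{boxedminipage}

\section{The thermodynamic limit: Proof}\label{proof2}

Below, $C$ and $\delta$ are positive constants, independent of $L$, that may change from line to line.

\subsection*{Definitions related to projections}
We work in $L^2(\mathbb R;\mathbb C^k)$, or in $\ell^2(2\lambda\mathbb Z;\mathbb C^k)$ in the hyperbolic case. Let $\varpi(t)=e^{-st/2}(\cosh\frac t2)^{-1/2}$. Let $\Pi$ be the orthogonal projection on $\varpi$ times the vector polynomials of degree less than $L$. Put
\[
\hat M_\theta=\cosh\tfrac t2\,M_\theta,\qquad
\hat K_\theta=(\Pi\hat M_\theta\Pi)^{-1}\Pi,\qquad
\Lambda=M_\theta-M_1,\qquad\hat\Lambda=\hat M_\theta-\hat M_1,
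\]
where the inverse is taken on the range of $\Pi$. Up to a factor independent of $\theta$, the block Hankel determinant is the determinant of $\Pi\hat M_\theta\Pi$ on that range.

By \eqref{inverse}, $\hat M_\theta^{-1}$ is bounded, and its Hermitian part is at least $I$. So $\hat M_\theta$ is bounded, its Hermitian part is at least $I/C$, and
\begin{equation}\label{bounded}
\|\hat K_\theta\|\le C .
\end{equation}
This holds for $\theta=\infty$, and uniformly on compact subsets of $(0,\infty)$. It also holds uniformly in the sector $\mathcal S=\{|\arg(\theta-\frac12)|<\pi/3\}$, because $\re\coth z$ has the sign of $\re z$. In particular, $D_L(\theta)\neq0$ there.

\subsection*{The hyperbolic case}
Let $D^0_L$ be the determinant with weight $M_1$ on $2\lambda\mathbb Z$.

\begin{enumerate}
\item We use Kronecker's sum and Frobenius' determinant \cite{frobenius},
\begin{gather*}
\sum_{m\in\mathbb Z}\frac{q^{mv}}{1-zq^m}=\frac{q_0^2\,\vartheta(zq^v)}{\vartheta(z)\vartheta(q^v)},\\
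\det\left(\frac{\vartheta(z\xi_i\eta_j)}{\vartheta(z)\vartheta(\xi_i\eta_j)}\right)
=\frac{\vartheta(z\prod\xi_i\eta_i)}{\vartheta(z)}\,
\frac{\prod_{i<j}\xi_j\eta_j\vartheta(\xi_i/\xi_j)\vartheta(\eta_i/\eta_j)}{\prod_{i,j}\vartheta(\xi_i\eta_j)}.
\end{gather*}
With \eqref{pencil}, the confluent limit gives
\[
D_L^0=\left(\frac{2\lambda q_0^2}{\vartheta(q^v)}\right)^{kL^2}q^{kvL(L-1)/2}\prod_{j=1}^k\frac{\vartheta(\omega^jq^{Lv})}{\vartheta(\omega^j)}.
\]

\item Choose $b>0$ with $\varpi(t)\le Ce^{-2b|t|}$. Then $z\mapsto\varpi(t)e^{ibt\operatorname{artanh}z}$ is a bounded holomorphic map from the unit disc to $\ell^2$. Its $m$-th Taylor coefficient is $\varpi$ times a polynomial of degree at most $m$. Hence $\|(1-\Pi)\varpi e^{i\xi t}\|\le Ce^{-\delta L}$ for real $|\xi|\le\pi/(2\lambda)$. Average against $e^{-i\xi t_0}$, and use $\varpi(t_0)\ge e^{-|t_0|/2}$. For the indicator of a lattice point $t_0$, this gives
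\[
\|(1-\Pi)\mathbf 1_{t_0}\|\le Ce^{|t_0|/2-\delta L}.
\]

\item With $\theta=\infty$, we have $D_L/D_L^0=\det(1+\hat K_1\hat\Lambda)$, and $\hat\Lambda(t)=O(e^{-|t|})$ by \eqref{inverse}. Since $\hat K_1\hat M_1\Pi=\Pi$,
\[
\hat K_1\hat\Lambda-\hat M_1^{-1}\hat\Lambda=(\hat K_1\hat M_1-1)(1-\Pi)\hat M_1^{-1}\hat\Lambda .
\]
By \eqref{bounded} and \S2, this has trace norm $O(e^{-\delta L})$. Up to $O(e^{-\delta L})$, the ratio $D_L/D_L^0$ is therefore
\[
\prod_{t\in2\lambda\mathbb Z}\frac{\det M_\infty(t)}{\det M_1(t)}
=(k+1)\prod_{m\ge1}\left(\frac{1-q^{(k+1)m}}{1-q^m}\right)^2=\prod_{j=1}^k\vartheta(\omega^j).
\]
Together with \S1, this proves \eqref{hyp}.
\end{enumerate}

\subsection*{Two lemmas}
For the continuous weights, put $t=2\pi i\sigma$, and regard $M_\theta,N_\theta$ as functions of $\sigma$. Kernels are integrated and composed along the upward imaginary axis, with the positive measure $d\sigma/2\pi i$. Let $K_\theta(\sigma,\sigma')$ be the kernel of $\hat K_\theta$, multiplied by $(\cos\pi\sigma\cos\pi\sigma')^{1/2}$. With a dot for $\partial_\theta$,
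\begin{gather}
K_1-K_\theta=K_1\Lambda K_\theta=K_\theta\Lambda K_1,\label{resolvent}\\
\partial_\theta\log D_L(\theta)=\int\tr\bigl(\dot M_\theta(\sigma)K_\theta(\sigma,\sigma)\bigr)\ds .\label{variation}
\end{gather}

We say that a kernel is $\cO(r_L)$ if, for every $\varepsilon>0$, it is bounded by
\[
C_\varepsilon\, r_L\,e^{(\pi/2+\varepsilon)(|\sigma|+|\sigma'|)}.
\]
The matrices $\hat\Lambda$ and $\partial_\theta\hat M_\theta$ decay exponentially in a thin strip around the imaginary axis. So $\cO(r_L)\,\Lambda\,\cO(r'_L)=\cO(r_Lr'_L)$, and an error $\cO(r_L)$ in $K_\theta$ changes \eqref{variation} by $O(r_L)$.

\begin{lemma}\label{mp}
For $0<a<1$, the kernel defined in the same way from the scalar weight $1/(2\sin\pi(a-\sigma))$ is
\[
\frac{2\pi}{\sigma-\sigma'}\left(\frac{\ell^{\sigma-\sigma'}}{\Gamma(1-a+\sigma)\Gamma(a-\sigma')}
-\frac{\ell^{\sigma'-\sigma}}{\Gamma(a-\sigma)\Gamma(1-a+\sigma')}\right)+\cO(L^{-\delta}).
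\]
\end{lemma}

The case $a=\frac12$ bounds the scalar kernel of $\Pi$. By \eqref{bounded}, the kernel of $\hat K_\theta=\Pi\hat K_\theta\Pi$ is at most $C(\Pi(\sigma,\sigma)\Pi(\sigma',\sigma'))^{1/2}$. Thus, with the uniformity of \eqref{bounded},
\begin{equation}\label{apriori}
K_\theta=\cO(\log L).
\end{equation}

\begin{lemma}\label{wh}
For $0<\theta<\infty$, there is a factorization $M_\theta(\sigma)=\Xi(-\sigma)^\top\Xi(\sigma)$, with $\Xi^{\pm1}$ holomorphic in a half-plane $\re\sigma\ge-\delta$. There, locally uniformly in $\theta$,
\begin{equation}\label{growth}
\frac{\Xi(\sigma)}{\Gamma(1+\sigma)}=O\bigl((1+|\sigma|)^{-\frac1{k+1}}\bigr),\qquad
\Gamma(1+\sigma)\,\Xi(\sigma)^{-1}=O\bigl((1+|\sigma|)^{\frac k{k+1}}\bigr).
\end{equation}
Moreover, $A(\sigma)=\Xi(\sigma)^{-1}$ and $B(\sigma)=A(-\sigma)^\top$ satisfy
\begin{multline}\label{integral}
\int\tr(\dot M_\theta A'B)\ds=-\int\psi(1+\sigma)\,\partial_\theta\log\det M_\theta\ds\\
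+\frac1{12}\,\partial_\theta\Bigl(6\kappa\log c+(\theta+\theta^{-1})\log\theta-(T+T^{-1})\log T\Bigr).
\end{multline}
\end{lemma}

\subsection*{The trigonometric case}
We express \eqref{variation} through Wiener--Hopf factors, as Widom did for block Toeplitz determinants \cite{widom}. All estimates here are locally uniform in $\theta\in(0,\infty)$. We drop the subscript $\theta$, and keep the subscript 1.

Let $W$ be the matrix that reverses the order of the coordinates. By \eqref{inverse}, $WN(\sigma)W=N(-\sigma)$. So $\tilde A(\sigma)=WA(-\sigma)$ and $\tilde B(\sigma)=B(-\sigma)W$ satisfy $N=AB=\tilde A\tilde B$. Define $K^\infty=K^++K^-$, where
\[
K^+=\frac{\ell^{\sigma-\sigma'}A(\sigma)B(\sigma')}{\sigma-\sigma'},\qquad
K^-=-\frac{\ell^{\sigma'-\sigma}\tilde A(\sigma)\tilde B(\sigma')}{\sigma-\sigma'}.
\]
The poles at $\sigma=\sigma'$ cancel, and $K^\infty=\cO(\log L)$.

\begin{enumerate}
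\item {\it We have $K_1=K_1^\infty+\cO(L^{-\delta})$.} After absorbing constants into $C_1$, \eqref{pencil} reads $N_1=C_1\diag(2\sin\pi(a_j-\sigma))C_2$. So $N_1=A_*B_*$, with
\[
A_*=C_1\diag\bigl(1/\Gamma(1-a_j+\sigma)\bigr),\qquad B_*=2\pi\diag\bigl(1/\Gamma(a_j-\sigma)\bigr)C_2.
\]
The function $A_1^{-1}A_*=B_1B_*^{-1}$ is entire. It is $o(|\sigma|)$ by \eqref{growth} and Stirling's formula, so it is constant. Hence $A_*(\sigma)B_*(\sigma')=A_1(\sigma)B_1(\sigma')$. The same argument, with the two Gamma functions exchanged, applies to $\tilde A_1,\tilde B_1$. Now apply Lemma \ref{mp} to each diagonal entry.

\item {\it We have $K_1^\infty\Lambda K^\infty=K_1^\infty-K^\infty+\cO(L^{-\delta})$.} Take $\sigma\ne\sigma'$. Move the integration variable $z$ of the composition to the line $\re z=\delta$, then split the integral into four terms. We claim that they are
\begin{align*}
K_1^+\Lambda K^+&=K_1^+-(N_1M)(\sigma)\,K^+,\\
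K_1^-\Lambda K^-&=K_1^-\,(M_1N)(\sigma')-K^-,\\
K_1^+\Lambda K^-&=\cO(L^{-\delta}),\\
K_1^-\Lambda K^+&=K_1^-\,(\Lambda N)(\sigma')+(N_1\Lambda)(\sigma)\,K^++\cO(L^{-\delta}).
\end{align*}
In the first line, we integrate $B_1\Lambda A=B_1B^{-1}-A_1^{-1}A$ against $1/((\sigma-z)(z-\sigma'))$. The term $A_1^{-1}A$ is holomorphic and $o(|z|)$ to the right, so it contributes nothing. The term $B_1B^{-1}$ is holomorphic and $o(|z|)$ to the left, and contributes the residues at $z=\sigma'$ and $z=\sigma$. The second line follows in the same way from $\tilde B_1\Lambda\tilde A=\tilde B_1\tilde B^{-1}-\tilde A_1^{-1}\tilde A$, where now the last term contributes. The third integrand contains $\ell^{-2z}$, which is small. The fourth contains $\ell^{2z}$, so we move to $\re z=-\delta$ and collect the two residues. Adding the four lines proves the assertion.

\item {\it We have $K=K^\infty+\cO(L^{-\delta})$.} By \eqref{resolvent}, \S1 and \S2,
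\[
(1+K_1\Lambda)(K^\infty-K)=K^\infty+K_1\Lambda K^\infty-K_1=\cO(L^{-\delta}).
\]
By \eqref{resolvent}, $(1-K\Lambda)(1+K_1\Lambda)=1$. Apply $1-K\Lambda$, and use \eqref{apriori}.

\item On the diagonal,
\[
K^\infty(\sigma,\sigma)=2N(\sigma)\log\ell+(A'B)(\sigma)+W(A'B)(-\sigma)W.
\]
The last two terms contribute equally to \eqref{variation}. For $\sigma=i\tau$,
\[
\tr(\dot MN)=\partial_\theta\log\det M=\partial_\theta\log\frac{1-e^{-2\pi\theta|\tau|}}{1-e^{-2\pi T|\tau|}},
\]
whose integral against $d\tau/2\pi$ is $\dot\kappa/2$. With \eqref{integral}, we obtain
\[
\partial_\theta\log D_L(\theta)=\partial_\theta\bigl(\kappa\log(c\,\ell)+f(\theta)-f(T)\bigr)+O(L^{-\delta}).
\]
Integrate from $\theta=1$, where $\kappa=0$ and \eqref{free} holds. This proves \eqref{trig}.
\end{enumerate}

\subsection*{The rational case}
We have to exchange the limits $L\to\infty$ and $\theta\to\infty$. The function
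\[
\mathcal E_L(\theta)=\log\frac{D_L(\theta)}{D_L(1)}-\kappa\log(c\,\ell)-f(\theta)+f(T)-f(k+1)+f(1)
\]
is holomorphic in $\mathcal S$. By \eqref{inverse}, \eqref{variation} and \eqref{apriori}, we have in $\mathcal S$
\[
|\partial_\theta\log D_L|\le C\log L\int_{\mathbb R}\frac{\tau^2e^{\varepsilon|\tau|}\,d\tau}{|\sinh\pi\theta\tau|^2}\le\frac{C\log L}{|\theta|^3}.
\]
Also, $\dot\kappa=O(|\theta|^{-3})$, and as $\theta\to\infty$ in $\mathcal S$,
\[
\kappa\log c+f(\theta)-f(T)\longrightarrow-\frac k6-\frac{k\log k!}{6(k+1)}.
\]
By dominated convergence, $D_L(\theta)\to D_L(\infty)$. It follows that $|\mathcal E_L|\le C\log L$ in $\mathcal S$, and that for real $\theta\to\infty$, uniformly in $L$,
\begin{equation}\label{tail}
\mathcal E_L(\infty)-\mathcal E_L(\theta)=O(\theta^{-2}\log L)+o(1).
\end{equation}

We proved above that $\mathcal E_L=O(L^{-\delta})$ on $[1,2]$. The map $\theta\mapsto(\theta-\frac12)^{3/2}$ sends $\mathcal S$ to a half-plane. So the harmonic measure of $[1,2]$ in $\mathcal S\setminus[1,2]$, seen from a real point $\theta>2$, is at least $\theta^{-3/2}/C$. The two-constants theorem gives
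\[
|\mathcal E_L(\theta)|\le C\log L\,\exp(-\delta\,\theta^{-3/2}\log L).
\]
At $\theta=(\log L)^{3/5}$, both this bound and \eqref{tail} tend to zero. Hence $\mathcal E_L(\infty)\to0$, which is \eqref{rat}. \qed

\section{Example: Spin-1 model}\label{example}

Take the rational nineteen-vertex model at $v=\frac12$. The absolute values of its weights are $\frac14,\frac34,1,\frac74$ and $2$. Equation \eqref{wr} gives
\[
Z_1=2,\qquad Z_2=\frac{11}2,\qquad Z_3=\frac{7781}{256},\qquad Z_4=\frac{40113899}{131072}.
\]
Equation \eqref{rat} gives $Z_L\sim CL^{1/9}(9\pi^2/64)^{L^2}$, with $C\approx1.399$.

\subsection*{Independent checks}
The values of $Z_2$ and $Z_3$ agree with direct summation over the 3 and 26 configurations. For $L=1,\dots,4$, the ratio $Z_LL^{-1/9}(9\pi^2/64)^{-L^2}$ is $1.441$, $1.372$, $1.408$, $1.384$. For $k=1$, $\gamma=2\pi/3$ and $v=\frac12$, equation \eqref{trig} says that there are asymptotically $C L^{-5/36}(3\sqrt3/4)^{L^2}$ alternating sign matrices of size $L$, with $C\approx0.7747$. This agrees with their product formula.

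\subsection*{Comments}
We do not claim that $L-1$ is the least possible size in Theorem \ref{th1}. Theorem \ref{th2} does not cover other intervals of $u$, the range $\gamma\ge\pi/k$, or inhomogeneous lattices.

\section*{Appendix: Technical details}

\subsection*{Proof of Lemma \ref{mp}}
Put $\varphi=\pi v$ and $\rho=1-a+\sigma=\frac12+ix$. Define $p_m(\sigma)$ by
\[
\sum_{m\ge0}p_mz^m=\frac{\xi^{1/2-\rho}}{\sqrt{(1-e^{i\varphi}z)(1-e^{-i\varphi}z)}},\qquad
\xi=e^{i(\varphi-\pi/2)}\frac{1-e^{-i\varphi}z}{1-e^{i\varphi}z}.
\]
Then $p_m=e^{\pi sx}P_m^{(1/2)}(x;\varphi)$, in terms of Meixner--Pollaczek polynomials\footnote{These also govern the free fermion point of the spin-$1/2$ model \cite{cp}.}. Their orthogonality relation \cite[Section 9.7]{kls}, after a shift of contour that meets no pole, is
\[
\int\frac{p_mp_{m'}}{2\sin\pi(a-\sigma)}\ds=\frac{\delta_{mm'}}{4\pi\sin\varphi}.
\]
The leading coefficient of $P_m^{(1/2)}$ is $(2\sin\varphi)^m/m!$. By the Christoffel--Darboux formula, the kernel is
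\begin{equation}\label{cd}
2\pi iL\,\frac{p_L(\sigma)p_{L-1}(\sigma')-p_{L-1}(\sigma)p_L(\sigma')}{\sigma-\sigma'}.
\end{equation}

The variable $\xi$ maps the unit disc to the right half-plane. For small $\varepsilon$, we deform Cauchy's integral for $p_m$ to the two arcs $\arg\xi=\pm(\frac\pi2+\varepsilon)$. They lie in $|z|>1$, except for their endpoints $e^{\pm i\varphi}$. On them,
\[
|\xi^{1/2-\rho}|\le|\xi|^{1/2-\re\rho}e^{(\pi/2+\varepsilon)|\sigma|},
\]
and no other factor depends on $\sigma$. Near the endpoints,
\[
z=e^{\pm i\varphi}\bigl(1-2\xi^{\pm1}\sin\varphi+O(\xi^{\pm2})\bigr).
\]
Apply Laplace's method in the variables $\xi^{\pm1}$, and Hankel's integral for $1/\Gamma$. For $m=L-1$ and $m=L$, this gives
\[
p_m=e^{-i\varphi_m}\frac{\ell^{\rho-1}}{\Gamma(\rho)}+e^{i\varphi_m}\frac{\ell^{-\rho}}{\Gamma(1-\rho)}
+O\bigl(L^{-1-\mu}e^{(\pi/2+\varepsilon)|\sigma|}\bigr),
\]
where $\varphi_m=(m+\frac12)\varphi-\frac\pi4$ and $\mu=\min(\re\rho,1-\re\rho)$. The estimate is uniform in a thin vertical strip. Substitution in \eqref{cd} gives the lemma. Near $\sigma=\sigma'$, the error term is controlled by Cauchy's estimate in that strip. \qed

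\subsection*{Proof of Lemma \ref{wh}}
The map $\zeta$ below is a Mandelstam map of light-cone string theory, where determinants are also computed from a Schwarzian derivative \cite{mandelstam}. We use no result of that theory.

\begin{enumerate}
\item {\it A conformal map.} With $(\theta)_j=\theta(\theta+1)\cdots(\theta+j-1)$, put
\[
e^{\zeta(w)}=c\int_0^wx^{\theta-1}(1-x)^k\,dx=w^\theta R(w),\qquad
R(w)=\sum_{j=0}^k\frac{(\theta)_j}{j!}(1-w)^j.
\]
The polynomial $R$ is positive on $(-\infty,1]$. Its zeros $w_1,\dots,w_k$ are simple, because the integrand does not vanish there. Set $w_0=0$, $\theta_0=\theta$, and $\theta_a=1$ for $a\ge1$. Then
\[
\zeta'(w)=\sum_{a=0}^k\frac{\theta_a}{w-w_a}=\frac1{p(w)},\qquad p(w)=\frac{wR(w)}{c(1-w)^k}.
\]
The harmonic function $h=\re\zeta$ has only one critical point, $w=1$, where $\zeta$ vanishes to order $k+1$. The $k+1$ lines of steepest ascent from $w=1$ run to infinity, and cut the plane into $k+1$ sectors. Each sector contains one line of steepest descent, which ends at one of the $w_a$. So each sector contains exactly one $w_a$.

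Label the ascent lines $\beta_0,\dots,\beta_k=\beta_{-1}$ counterclockwise. Label the zeros so that $w_a$ and its descent line $\alpha_a$ lie between $\beta_{a-1}$ and $\beta_a$. On this sector, $e^{\zeta/\theta_a}$ is single valued, has one simple zero, and sends both sides to $[1,\infty)$. By the argument principle, it is a conformal bijection onto $\mathbb C\setminus[1,\infty)$. Its inverse $w^{(a)}(\zeta)$ has period $2\pi i\theta_a$. It sends the upper side of the cut $\zeta>0$ to $\beta_{a-1}$, and the lower side to $\beta_a$.

\item {\it A basis.} Let $\mathcal G$ be the span of $(1-w)^{-j}$, $1\le j\le k$. Evaluation at $w_0,\dots,w_k$ is injective on $\mathcal G$. By the residue theorem for $g\,d\zeta$, its image is the hyperplane $\sum\theta_ag(w_a)=0$. Choose a basis of $\mathcal G$ whose values at the $w_a$ are real and orthonormal for the weights $\theta_a$. From now on, $g(w)$ is the column vector of these functions. Then
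\begin{equation}\label{bezout}
g(w)^\top g(w')=\frac{p(w)-p(w')}{w-w'}-\frac1T .
\end{equation}
Indeed, both sides lie in $\mathcal G\otimes\mathcal G$, and equal $\delta_{ab}/\theta_a-1/T$ at $(w_a,w_b)$.

\item {\it The factorization.} Orient all lines by increasing $h$, and put
\begin{gather*}
Y_a=\int_{\beta_a}g\,e^{-\sigma h}dh,\qquad U_a=\int_{\alpha_a}g\,e^{-\sigma h}dh,\\
G_a=\int_{\mathbb R}g\bigl(w^{(a)}(h+i\pi\theta_a)\bigr)e^{-\sigma h}dh .
\end{gather*}
Near $h=0$ on $\alpha_a$ or $\beta_a$, the vector $g$ is $|h|^{-k/(k+1)}$ times a convergent series in $|h|^{1/(k+1)}$. As $h\to+\infty$, it is a series in $e^{-h/T}$ with no constant term. As $h\to-\infty$, it is a series in $e^{h/\theta_a}$ with constant term $g(w_a)$. These expansions are locally uniform in $\theta$. So $Y_a$ is holomorphic for $\re\sigma\ge-\delta$, and $U_a+g(w_a)/\sigma$ is holomorphic for $\re\sigma\le\delta$. Both are $O(|\sigma|^{-1/(k+1)})$ at infinity in these half-planes, as one sees by splitting the integrals at $|h|=1/|\sigma|$ and integrating by parts.

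For $-1/T<\re\sigma<0$, Cauchy's theorem in the strips $0<\pm\im\zeta<\pi\theta_a$ gives
\[
U_a+Y_{a-1}=e^{-i\pi\theta_a\sigma}G_a,\qquad U_a+Y_a=e^{i\pi\theta_a\sigma}G_a .
\]
The vectors $X_a=Y_a-Y_{a-1}$, $0\le a\le k$, therefore satisfy
\begin{equation}\label{xa}
X_a=2i\sin(\pi\theta_a\sigma)G_a,\qquad 2U_a+Y_a+Y_{a-1}=-i\cot(\pi\theta_a\sigma)X_a .
\end{equation}
Let $X$ and $V$ be the matrices with columns $X_a$ and $2i(U_a-U_0)$, $1\le a\le k$. Subtract the case $a=0$ of the second relation from the others. Use $X_0=-\sum_{b\ge1}X_b$ and $Y_a+Y_{a-1}-Y_0-Y_k=\sum_{b\ge1}\sgn(a-b)X_b$. The result is
\[
V=X\bigl(\cot(\pi\sigma)I+iE+\cot(\pi\theta\sigma)J\bigr)=XN/\sin\pi\sigma .
\]

Now $\Omega(\sigma)=\sigma V(\sigma)X(-\sigma)^\top$ is holomorphic and $o(|\sigma|)$ for $\re\sigma\le\delta$. Since $N(-\sigma)^\top=N(\sigma)$, we have $\Omega(-\sigma)^\top=\Omega(\sigma)$. So $\Omega$ is entire and constant. As $\sigma\to0$, both $\sigma U_a$ and $\sigma G_a$ tend to $-g(w_a)$, so $X_a(0)=-2\pi ig(w_a)$. By \S2,
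\[
\Omega=-4\pi\sum_{a\ge1}\bigl(g(w_a)-g(0)\bigr)g(w_a)^\top=-4\pi\sum_{a\ge0}\theta_ag(w_a)g(w_a)^\top=-4\pi I .
\]
Thus $X(\sigma)^{-1}=\sigma V(-\sigma)^\top/4\pi$, and
\[
\Xi(\sigma)=\Gamma(1+\sigma)X(\sigma)/2\pi i
\]
satisfies $M=\Xi(-\sigma)^\top\Xi(\sigma)$ and \eqref{growth}.

\item {\it Reduction to a Schwarzian derivative.} The integral $G_0$ runs along the negative $w$ axis, which we parametrize by $h\in\mathbb R$. Put
\[
H(\sigma)=\sigma G_0(\sigma)=\int_{\mathbb R}\frac{dg}{dh}\,e^{-\sigma h}dh,\qquad
\nu(\sigma)=-\Gamma(1+\sigma)\frac{\sin\pi\theta\sigma}{\pi\sigma}.
\]
By \eqref{xa} and \eqref{inverse}, $\Xi\,(1,\dots,1)^\top=\nu H$ and $\dot N=-J/(\nu(\sigma)\nu(-\sigma))$. Hence
\begin{gather*}
\partial_\theta\log\det M=-\tr(\dot NM)=H(-\sigma)^\top H(\sigma),\\
\tr(\dot MA'B)=\tr\bigl(\dot N\,\Xi(-\sigma)^\top\Xi'(\sigma)\bigr)=-H(-\sigma)^\top\Bigl(H'+\frac{\nu'}{\nu}H\Bigr)(\sigma).
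\end{gather*}
The function $\nu'/\nu-\psi(1+\sigma)$ is odd. So the term with $\nu'/\nu$ integrates to the first term on the right of \eqref{integral}. By Parseval's formula, the term with $H'$ integrates to
\[
\mathcal J=\int_{\mathbb R}h\,\frac{dg^\top}{dh}\frac{dg}{dh}\,dh .
\]
Since $dw/dh=p(w)$, equation \eqref{bezout} reads
\[
g(w)^\top g(w')=(\partial_h+\partial_{h'})\log\left|\frac{w-w'}{h-h'}\right|-\frac1T.
\]
Applying $\partial_h\partial_{h'}$ and setting $h'=h$, we find
\[
\frac{dg^\top}{dh}\frac{dg}{dh}=\frac16\frac{d}{dh}\{w,h\},\qquad
\{w,h\}=\frac{dp'}{dh}-\frac{p'^2}2,
\]
where $\{w,h\}$ is the Schwarzian derivative and $p'=dp/dw$.

\item {\it Evaluation of $\mathcal J$.} From the formula for $R$,
\[
p'(w)=\frac1T+\sum_{m=1}^k\frac{mb_m}{(1-w)^{m+1}},\qquad
b_m=\frac{(\theta-1)_{k-m}}{(k-m)!\,c},\qquad p'(0)=\frac1\theta.
\]
Cut off the negative axis at $w=-\varepsilon$ and $w=-r$. Up to $o(1)$, the values of $h$ there are $h_-=\theta\log\varepsilon+\log(c/\theta)$ and $h_+=T\log r+\log(c/T)$. Integration by parts gives
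\[
12\mathcal J=\lim_{\varepsilon\to0,\ r\to\infty}\left(\frac{h_-}{\theta^2}-\frac{h_+}{T^2}+\frac2\theta-\frac2T+\int_{h_-}^{h_+}p'^2\,dh\right).
\]
The definition of $\zeta$ gives $p'/p=1/p-(\theta-1)/w-k/(w-1)$. Multiply this by $p'\,dw$ and integrate. With $\eta_m=1+\frac12+\dots+\frac1m$, the last integral is, up to $o(1)$,
\[
\log\frac\theta T+\frac{\log r}T-\frac{\log\varepsilon}\theta+\sum_{m=1}^kmb_m\Bigl((\theta-1)\eta_m-\frac k{m+1}\Bigr).
\]
A sum $\sum b_m\phi_m$ is the coefficient of $z^k$ in $c^{-1}(1-z)^{1-\theta}\sum\phi_mz^m$, and multiplication by $-\log(1-z)$ acts on $(1-z)^{-\theta}$ as $\partial_\theta$. With $d=\sum_{j=1}^{k-1}(\theta+j)^{-1}$, this gives
\[
\sum mb_m\eta_m=\frac{k(1+d)}{\theta T},\qquad
\sum\frac{mb_m}{m+1}=\frac1T-\frac{2-\theta^{-1}+(\theta-1)d}{(k+1)T}.
\]
Collecting terms,
\[
12\mathcal J=\frac{\log(c/\theta)}{\theta^2}-\frac{\log(c/T)}{T^2}+\log\frac\theta T+6\kappa d+\frac k{k+1}\Bigl(\frac1\theta+\frac1T\Bigr).
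\]
Since $6\dot\kappa=\theta^{-2}-T^{-2}$ and $\partial_\theta\log c=d+\theta^{-1}+T^{-1}$, this is the derivative in the second line of \eqref{integral}. \qed
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{cfk} {\sc A~Caradoc, O~Foda and N~Kitanine}, {\em Higher spin vertex models with domain wall boundary conditions}, arXiv:math-ph/0601061.

\bibitem{korepin} {\sc V~E~Korepin}, {\em Commun. Math. Phys.} {\bf 86} (1982) 391--418.

\bibitem{izergin} {\sc A~G~Izergin}, {\em Sov. Phys. Dokl.} {\bf 32} (1987) 878--879.

\bibitem{fb} {\sc T~Fonseca and F~Balogh}, {\em The higher spin generalization of the 6-vertex model with domain wall boundary conditions and Macdonald polynomials}, arXiv:1210.4527.

\bibitem{bg} {\sc A~Bossart and W~Galleas}, {\em J. Math. Phys.} {\bf 60} (2019) 103509.

\bibitem{kz} {\sc V~Korepin and P~Zinn-Justin}, {\em J. Phys. A} {\bf 33} (2000) 7053--7066.

\bibitem{zj} {\sc P~Zinn-Justin}, {\em Phys. Rev. E} {\bf 62} (2000) 3411--3418.

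\bibitem{bf} {\sc P~Bleher and V~Fokin}, {\em Commun. Math. Phys.} {\bf 268} (2006) 223--284.

\bibitem{bb} {\sc P~Bleher and T~Bothner}, {\em Random Matrices Theory Appl.} {\bf 1} (2012) 1250012.

\bibitem{bl-af} {\sc P~Bleher and K~Liechty}, {\em Comm. Pure Appl. Math.} {\bf 63} (2010) 779--829.

\bibitem{krs} {\sc P~P~Kulish, N~Yu~Reshetikhin and E~K~Sklyanin}, {\em Lett. Math. Phys.} {\bf 5} (1981) 393--403.

\bibitem{rosengren} {\sc H~Rosengren}, {\em An Izergin--Korepin-type identity for the 8VSOS model, with applications to alternating sign matrices}, arXiv:0801.1229.

\bibitem{kn} {\sc Y~Kajihara and M~Noumi}, {\em Indag. Math.} {\bf 14} (2003) 395--421.

\bibitem{fwz} {\sc O~Foda, M~Wheeler and M~Zuparic}, {\em J. Stat. Mech.} (2007) P10016.

\bibitem{bl-f} {\sc P~Bleher and K~Liechty}, {\em Commun. Math. Phys.} {\bf 286} (2009) 777--801.

\bibitem{lz} {\sc Y~Liao and J~Zhang}, {\em Arctic edge fluctuations of the domain-wall six-vertex model}, arXiv:2612.09921.

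\bibitem{frobenius} {\sc G~Frobenius}, {\em J. Reine Angew. Math.} {\bf 93} (1882) 53--68.

\bibitem{widom} {\sc H~Widom}, {\em Adv. Math.} {\bf 13} (1974) 284--322.

\bibitem{cp} {\sc F~Colomo and A~G~Pronko}, {\em The role of orthogonal polynomials in the six-vertex model and its combinatorial applications}, arXiv:math-ph/0602033.

\bibitem{kls} {\sc R~Koekoek, P~A~Lesky and R~F~Swarttouw}, {\em Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{mandelstam} {\sc S~Mandelstam}, {\em Nucl. Phys. B} {\bf 64} (1973) 205--235, and in {\em Unified String Theories}, World Scientific, 1986.

\end{thebibliography}
\end{document}
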